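\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ac}{\boldsymbol a}
\newcommand{\act}{\widetilde{\boldsymbol a}}
\newcommand{\At}{\widetilde A}
\newcommand{\Lt}{\widetilde L}
\newcommand{\bt}{\widetilde\beta}
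\newcommand{\kt}{\widetilde\kappa}
\newcommand{\mt}{\widetilde m}
\newcommand{\mut}{\widetilde\mu}
\newcommand{\hd}[2]{\dot H^{#1}_{#2}}
\newcommand{\HL}[1]{\dot H^{#1}_{L}}
\newcommand{\PP}{\mathsf P}
\newcommand{\BC}[1]{(\mathrm B_{#1})}

\title{Equivalence of measures and asymptotically optimal linear prediction
for Whittle--Mat\'ern fields with rough coefficients on arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian measures with covariance operators $L^{-2\beta}$, where
$L=-\nabla\cdot(\ac\nabla)+\kappa^2$ carries Dirichlet boundary conditions on
$\cD\subset\R^d$. We characterize I.~equivalence of two such measures and
II.~asymptotic optimality of linear prediction when one is mistaken for the
other. The results hold for every bounded domain, bounded measurable
coefficients and every $\beta>d/4$. They extend theorems of Bolin and Kirchner,
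which require smooth data and $\beta\notin\N+1/4$. For a smooth reference model
in dimension $d\le3$ we also find the exact regularity that a perturbation of
$\kappa^2$ needs in order to preserve equivalence. Finally, we solve the
boundary conditions in these characterizations to all orders when the boundary
is nondegenerately curved. They are much more restrictive than on an interval.
\end{abstract}

\noindent\emph{Keywords:} Gaussian measures; kriging; measurable coefficients;
second fundamental form; Whittle--Mat\'ern fields.

\section{Introduction and preliminaries}

\subsection{Introduction}

Suppose that one realization of a Gaussian field is observed more and more
densely in a bounded region. Two parameter values can be told apart with
certainty only if the corresponding measures are orthogonal. Even then, kriging
with the wrong value may be asymptotically efficient \cite{Stein}. The
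Feldman--H\'ajek theorem and a theorem of Kirchner and Bolin \cite{KB} express
both properties through the covariance operators. For a given model, the task is
to translate these criteria into conditions on the parameters.

For stationary Mat\'ern fields, equivalence was characterized by Zhang
\cite{Zhang} for $d\le3$, by Anderes \cite{Anderes} for $d\ge5$, and by Pillai
\cite{Pillai} for $d=4$. Castruccio \cite{Castruccio} treats general stationary
models whose spectral densities have power-law expansions, and \cite{BSW}
treats Whittle--Mat\'ern fields on metric graphs. Our subject is the
non-stationary class that originates in \cite{LRL}. A \emph{generalized
Whittle--Mat\'ern field} solves
\begin{equation}\label{eq:spde}
 L^\beta Z=\mathcal W\quad\text{in }\cD,\qquad
 L=-\nabla\cdot(\ac\nabla)+\kappa^2,
\end{equation}
where $\mathcal W$ is white noise, $\beta>d/4$, and $L$ has homogeneous
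Dirichlet boundary conditions.

The closest earlier work is that of Bolin and Kirchner
\cite[Theorems~4.11 and~4.13]{BK}. They compare two parameter triples
$(\beta,\ac,\kappa)$ and $(\bt,\act,\kt)$, assuming that the boundary and all
coefficients are $C^\infty$ and that $\beta\notin\N+1/4$. In that setting the
measures are equivalent exactly when $\beta=\bt$, $\ac=\act$, and
$\kt^2-\kappa^2$ vanishes ($d\ge4$) or satisfies certain boundary conditions
($d\le3$). Prediction is asymptotically optimal exactly when $\beta=\bt$,
$\act=c\ac$, and $\kt^2-c\kappa^2$ satisfies these boundary conditions. The
conditions are evaluated in \cite{BK} for $\beta<13/4$ and are implicit beyond
that. The hypotheses exclude polygonal domains and discontinuous coefficients,
although \eqref{eq:spde} is well posed for both. We know of no later result
that removes them.

Write $\delta:=\kt^2-c\kappa^2$ whenever $\act=c\ac$. For centered fields our
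results are as follows.
\begin{enumerate}[label=\Roman*.]
\item Let $\cD$ be any bounded domain, let the coefficients be bounded and
measurable with $\ac,\act$ uniformly elliptic, and let $\beta,\bt>d/4$. The
measures are equivalent if and only if $\beta=\bt$, $\ac=\act$ and
\[
 \begin{cases}
 \text{nothing further} & \text{if } d\le3,\ \beta\le1,\\
 \delta Z\in\mathscr D(L^{\beta-1})\text{ almost surely} & \text{if } d\le3,\ \beta>1,\\
 \delta=0 & \text{if } d\ge4
 \end{cases}
\]
(Theorem~\ref{thm:equiv}). For $\beta\le3/2$ the middle condition is a weighted
Sobolev condition on $\delta$ (Proposition~\ref{prop:weighted}).
\item In the same generality, asymptotic optimality requires $\beta=\bt$ and
$\act=c\ac$. Given this, it holds if $\beta\le1$. For larger $\beta$ there is a
threshold determined by $\delta$ below which it holds and above which it fails.
An operator criterion also covers the threshold itself
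(Theorem~\ref{thm:kriging}).
\item For smooth data the characterizations of \cite{BK} hold for every
$\beta>d/4$, without exceptional values (Theorem~\ref{thm:smooth}). If only
$\cD,\ac,\kappa$ are smooth and $d\le3$, we find the exact regularity required of
$\delta$. For example, if $d\le2$ and $1<\beta<9/4$, it is
$\rho\delta\in H^{2\beta-2}(\cD)$, where $\rho$ is a smooth version of the
distance to $\partial\cD$ (Theorem~\ref{thm:sharp}).
\item Let the data be smooth and $k=\lfloor\beta-5/4\rfloor\ge2$. Let $t$ be the
distance to $\partial\cD$ in the metric $\ac^{-1}$. If the second fundamental
form of $\partial\cD$ is nondegenerate on a dense set, then the boundary
conditions say precisely that
\[
 \delta=\delta_0+w(y)\,t^{2k-2}+O(t^{2k}),\qquad y\in\partial\cD,
\]
with $\delta_0$ locally constant and $w$ arbitrary (Theorem~\ref{thm:bc}).
\end{enumerate}

Section~\ref{sec:abstract} treats bounded perturbations of an abstract base
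operator. Section~\ref{sec:rough} contains the results I and~II, and
Section~\ref{sec:smooth} contains III and~IV. Section~\ref{sec:discussion}
describes what remains open. Two lemmas on function spaces are proved in
Appendix~\ref{app}.

\subsection{Preliminaries and notation}\label{subsec:prelim}

We largely follow the notation of \cite{BK}. Let $E$ be a real, separable,
infinite-dimensional Hilbert space with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. The classes of compact and Hilbert--Schmidt operators are $\cK$ and
$\cL_2$. The symbol $\asymp$ denotes two-sided bounds with positive constants.

A \emph{base operator} is a self-adjoint, positive definite operator $A$ on $E$
with compact inverse. Its eigenvalues are $\lambda_1\le\lambda_2\le\dots$, with
orthonormal eigenvectors $e_j$. For $r\ge0$ put $\hd rA:=\mathscr D(A^{r/2})$
and $\|v\|_{r,A}:=\|A^{r/2}v\|$, with $\|v\|_{r,A}=\infty$ if $v\notin\hd rA$.
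These spaces form an isometric complex interpolation scale. In particular, if
$\hd rA=\hd r{\At}$ for two base operators, then the norms are equivalent by the
closed graph theorem, and the spaces also coincide for all exponents in $[0,r]$.

Let $\mu=\mathsf N(m,A^{-2\beta})$ and $\mut=\mathsf N(\mt,\At^{-2\bt})$ be
Gaussian measures on $E$. Consider the conditions
\begin{equation}\label{eq:CM}
 \hd{2\beta}A=\hd{2\bt}{\At},\qquad m-\mt\in\hd{2\beta}A .
\end{equation}
Under the first of them, $T:=\At^{\bt}A^{-\beta}$ is an isomorphism of $E$. The
Feldman--H\'ajek theorem (\cite[Theorem~2.25]{DZ}, in the form
\cite[Theorem~B.1]{BK}) states that $\mu$ and $\mut$ are equivalent if
\eqref{eq:CM} holds and $T^*T-\Id\in\cL_2$, and orthogonal otherwise.

We call $\mut$ \emph{asymptotically optimal for} $\mu$ if \eqref{eq:CM} holds and
\begin{equation}\label{eq:opt}
 T^*T-c^{2\beta}\Id\in\cK\quad\text{for some }c>0.
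\end{equation}
The name is justified by \cite[Theorem~3.8 and Lemma~B.1]{KB}, which we quote as
in the proof of \cite[Proposition~2.6]{BK}. Let $E$ be the $L_2$-space of a
connected compact metric space with a strictly positive finite Borel measure,
and let both covariance functions be continuous. Let $h_n$ and $\widetilde h_n$
be the best linear predictors, under $\mu$ and $\mut$, of a square-integrable
affine functional $h$ of the field from $n$ linear observations. Then
\eqref{eq:CM} and \eqref{eq:opt} hold if and only if
\begin{equation}\label{eq:kriging}
 \lim_{n\to\infty}\sup_h
 \frac{\mathsf E_\mu[(\widetilde h_n-h)^2]}{\mathsf E_\mu[(h_n-h)^2]}=1
\end{equation}
for every observation scheme such that $\mathsf E_\mu[(h_n-h)^2]\to0$ for all
$h$. The supremum is over those $h$ for which the denominator is positive.

\section{Fractional-order covariance operators under bounded perturbations}
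\label{sec:abstract}

Let $A,\At$ be base operators. When $\hd{2\gamma}A=\hd{2\gamma}{\At}$, we write
$T_\gamma:=\At^\gamma A^{-\gamma}$. For $\mathcal J\in\{\cL_2,\cK\}$ we consider
the property
\[
 \PP(\beta,\mathcal J):\qquad \hd{2\beta}A=\hd{2\beta}{\At}
 \quad\text{and}\quad T_\beta^*T_\beta-\Id\in\mathcal J .
\]

\subsection{Two auxiliary results}

We first represent operators with respect to the two eigenbases at once. This is
a familiar device for Hilbert--Schmidt estimates, see \cite{AY,BS}. The
monotonicity in $\beta$ that it yields is also contained in
\cite[Lemma~2.1]{BK}.

\begin{lemma}\label{lem:sinh}
Set $u_{ij}:=(\widetilde e_i,e_j)$ and
$x_{ij}:=\log(\widetilde\lambda_i/\lambda_j)$. Then $\PP(\beta,\cL_2)$ holds if
and only if
\begin{equation}\label{eq:sinh}
 \sum_{i,j}\sinh^2(\beta x_{ij})\,u_{ij}^2<\infty .
\end{equation}
In this case $\PP(\gamma,\cL_2)$ holds and $T_\gamma-\Id\in\cL_2$ for all
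$\gamma\in[0,\beta]$.
\end{lemma}

\begin{proof}
Represent an operator $X$ by the matrix with entries $(\widetilde e_i,Xe_j)$.
Assume $\PP(\beta,\cL_2)$. Then $T_\beta$ and $(T_\beta^*)^{-1}$ have the entries
$\exp(\pm\beta x_{ij})u_{ij}$. Their difference
$(T_\beta^*)^{-1}(T_\beta^*T_\beta-\Id)$ is Hilbert--Schmidt, which is
\eqref{eq:sinh}.

Conversely, assume \eqref{eq:sinh} and let $\gamma\in[0,\beta]$. Since
$|\exp(\pm\gamma x)-1|\le2|\sinh(\beta x)|$, the matrices
$(\exp(\pm\gamma x_{ij})u_{ij})$ differ from the orthogonal matrix $(u_{ij})$ by
Hilbert--Schmidt matrices. In particular they are bounded on $\ell^2$. Thus
$\|v\|_{2\gamma,\At}\le C\|v\|_{2\gamma,A}$ on the span of the $e_j$, and the
reverse estimate holds on the span of the $\widetilde e_i$. By density the two
spaces coincide. Finally, $(u_{ij})$ represents $\Id$, so
$T_\gamma-\Id\in\cL_2$.
\end{proof}

For the rest of this section let $\At=A+B$, where $B$ is bounded and
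self-adjoint. For $\gamma\ge1$ put
\[
 N_\gamma:=A^{\gamma-1}BA^{-\gamma}.
\]
By the closed graph theorem, $N_\gamma$ is a bounded operator on $E$ exactly when
$B\hd{2\gamma}A\subset\hd{2\gamma-2}A$. The factorization \eqref{eq:factor} below
is the one used in the proof of \cite[Lemma~2.2]{BK}.

\begin{lemma}\label{lem:factor}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\gamma\in[0,1]$ we have $\hd{2\gamma}A=\hd{2\gamma}{\At}$ and
$T_\gamma-\Id\in\cK$. If $N_1\in\cL_2$, then $T_\gamma-\Id\in\cL_2$.
\item Let $\beta>1$ and let $N_\beta$ be bounded. For $\gamma\in[1,\beta]$ we
have $\hd{2\gamma}A=\hd{2\gamma}{\At}$ if and only if $\Id+N_\gamma$ is
invertible, and then
\begin{equation}\label{eq:factor}
 T_\gamma=T_{\gamma-1}(\Id+N_\gamma).
\end{equation}
If $N_\gamma\in\cK$, then $\Id+N_\gamma$ is invertible and $T_\gamma-\Id\in\cK$.
This is the case for every $\gamma\in[1,\beta)$.
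\end{enumerate}
\end{lemma}

\begin{proof}
(i) The spaces coincide because $\mathscr D(A)=\mathscr D(\At)$. The operator
$T_1-\Id=BA^{-1}=N_1$ is compact. For $\gamma\in(0,1)$ the L\"owner--Heinz
inequality gives
$\At^\gamma\le(A+\|B\|)^\gamma\le A^\gamma+\|B\|^\gamma$ in the sense of forms,
and likewise with $A$ and $\At$ interchanged. Hence $\At^\gamma-A^\gamma$ is
bounded, and $T_\gamma-\Id=(\At^\gamma-A^\gamma)A^{-\gamma}$ is compact. If
$N_1\in\cL_2$, then $\PP(1,\cL_2)$ holds and Lemma~\ref{lem:sinh} applies.

(ii) Let $\Pi_n$ be the orthogonal projection onto $\{e_1,\dots,e_n\}^\perp$.
For $\gamma=1+\theta(\beta-1)$ with $\theta\in[0,1)$, interpolation shows that
$N_\gamma$ is bounded and that
\[
 \|N_\gamma\Pi_n\|\le(\|B\|/\lambda_{n+1})^{1-\theta}\|N_\beta\|^\theta\to0 .
\]
Thus $N_\gamma\in\cK$.

We prove the other claims by induction on $\lceil\gamma\rceil$. By (i) and the
induction hypothesis, $\hd{2\gamma-2}A=\hd{2\gamma-2}{\At}$ and
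$T_{\gamma-1}-\Id\in\cK$. The operator $\At=A+B$ maps $\hd{2\gamma}A$ injectively
into $\hd{2\gamma-2}A$, and $A^{\gamma-1}\At A^{-\gamma}=\Id+N_\gamma$. Since
$\hd{2\gamma}{\At}=\At^{-1}\hd{2\gamma-2}A$, the spaces of order $2\gamma$
coincide exactly when the injective operator $\Id+N_\gamma$ is onto. In that case
\eqref{eq:factor} is immediate. If $N_\gamma\in\cK$, surjectivity follows from
the Fredholm alternative, and \eqref{eq:factor} gives $T_\gamma-\Id\in\cK$.
\end{proof}

\subsection{Equivalence and asymptotic optimality}

The criteria in \cite[Propositions~2.3 and~2.6]{BK} involve several exponents
and an unspecified orthogonal operator for each of them. For bounded
perturbations the single operator $N_\beta$ is enough.

\begin{proposition}\label{prop:abstract}
Let $A$ and $\At=A+B$ be base operators, with $B$ bounded.
\begin{enumerate}[label=\textup{\Roman*.}]
\item If $\beta\le1$, then $\PP(\beta,\cK)$ holds. If moreover
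$A^{-1}\in\cL_2$, then $\PP(\beta,\cL_2)$ holds.
\item If $\beta>1$, then $\PP(\beta,\cL_2)$ holds if and only if
$N_\beta\in\cL_2$. In this case $A^{-1/2}BA^{-1/2}\in\cL_2$.
\item If $\beta>1$, then $\PP(\beta,\cK)$ holds if and only if $N=N_\beta$
satisfies
\begin{equation}\label{eq:essunitary}
 N\text{ is bounded},\qquad \Id+N\text{ is invertible},\qquad N+N^*+N^*N\in\cK .
\end{equation}
In particular, $N_\beta\in\cK$ is sufficient.
\end{enumerate}
\end{proposition}

\begin{proof}
Part I follows from Lemma~\ref{lem:factor}(i). Let $\beta>1$. If
$\hd{2\beta}A=\hd{2\beta}{\At}$, then both $A$ and $\At$ map this space into
$\hd{2\beta-2}A$, so $N_\beta$ is bounded. We may therefore assume throughout
that $N_\beta$ is bounded. Part III now follows from Lemma~\ref{lem:factor},
because $T_{\beta-1}-\Id\in\cK$.

If $\PP(\beta,\cL_2)$ holds, then \eqref{eq:factor} and Lemma~\ref{lem:sinh} give
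$N_\beta=T_{\beta-1}^{-1}(T_\beta-T_{\beta-1})\in\cL_2$. Conversely, let
$N_\beta\in\cL_2$. For $\gamma\in[1-\beta,\beta]$ we have
\[
 \lambda_i^{\gamma-1}\lambda_j^{-\gamma}
 \le\lambda_i^{\beta-1}\lambda_j^{-\beta}+\lambda_j^{\beta-1}\lambda_i^{-\beta},
\]
since the left side is monotone in $\gamma$. Multiply by $|(e_i,Be_j)|$, which is
symmetric in $i$ and $j$. This shows that $A^{\gamma-1}BA^{-\gamma}\in\cL_2$ for
all such $\gamma$, including $\gamma=1/2$. Starting from
Lemma~\ref{lem:factor}(i) and iterating \eqref{eq:factor}, we obtain
$\hd{2\beta}A=\hd{2\beta}{\At}$ and $T_\beta-\Id\in\cL_2$.
\end{proof}

\section{Generalized Whittle--Mat\'ern fields on arbitrary bounded domains}
\label{sec:rough}

\subsection{Setting and summary of the main results}

The following assumption is in force for the rest of the paper, for both
$(\ac,\kappa)$ and $(\act,\kt)$.

\begin{assumption}\label{ass:rough}
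The set $\cD\subset\R^d$ is nonempty, bounded, open and connected. The function
$\kappa$ is real-valued and belongs to $L_\infty(\cD)$. The matrix
$\ac\in L_\infty(\cD)^{d\times d}$ is symmetric, and there is $a_0>0$ such that
$\xi^\top\ac\,\xi\ge a_0|\xi|^2$ almost everywhere for all $\xi\in\R^d$.
\end{assumption}

Identities between coefficients are understood almost everywhere. We take
$E=L_2(\cD)$ and let $L$ be the base operator associated with the form
\[
 a_L(u,v)=(\ac\nabla u,\nabla v)+(\kappa^2u,v),\qquad u,v\in H^1_0(\cD)=\HL1 .
\]
Comparing with the Dirichlet Laplacians of a cube inside $\cD$ and of a cube
containing $\cD$, the min-max principle gives
\begin{equation}\label{eq:weyl}
 \lambda_j\asymp j^{2/d}.
\end{equation}
For $\beta,\bt>d/4$ and $m,\mt\in L_2(\cD)$ we can therefore define
\[
 \mu:=\mathsf N(m,L^{-2\beta}),\qquad \mut:=\mathsf N(\mt,\Lt^{-2\bt}).
\]
If $\act=c\ac$ for a constant $c>0$, then $\Lt=cL+\delta$ with
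$\delta:=\kt^2-c\kappa^2$. We identify $\delta$ with the corresponding
multiplication operator, and we abbreviate $s:=2\beta-2$.

We need some classical facts. The eigenfunctions are bounded and continuous in
$\cD$, and we may take $e_1>0$ in $\cD$ \cite[Chapter~8]{GT}. The heat kernel
satisfies $\sum_j\exp(-t\lambda_j)e_j(x)^2\le Ct^{-d/2}$
\cite[Chapter~2]{Davies}, whence
$\sum_{\lambda_j\le\Lambda}e_j(x)^2\le C\Lambda^{d/2}$. Summing over dyadic
ranges of eigenvalues shows that the series for the variance,
\begin{equation}\label{eq:sigma}
 \sigma^2(x):=\sum_j\lambda_j^{-2\beta}e_j(x)^2,
\end{equation}
converges uniformly to a bounded function.

If $\partial\cD$ is Lipschitz, then $e_j\in C(\overline\cD)$
\cite[Theorem~8.29]{GT}. The covariance functions are then continuous on
$\overline\cD\times\overline\cD$, and asymptotic optimality has the meaning
\eqref{eq:kriging}. On other domains the term refers to \eqref{eq:CM} and
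\eqref{eq:opt}.

Table~\ref{tab} summarizes the conditions for equivalence in dimension $d\le3$.

\begin{table}[ht]
\centering\small
\caption{The necessary and sufficient condition on $\delta$ for equivalence when
$d\le3$, given $\beta=\bt$, $\ac=\act$ and $m-\mt\in\HL{2\beta}$. For $d=3$ and
$1<\beta\le5/4$, the entry in the second row is to be replaced by that in the
first.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c}
\hline
Smooth data & $\beta\le1$ & $1<\beta\le\frac32$ & $\frac32<\beta<\frac94$ & $\beta\ge\frac94$\\
\hline
none & no condition & $\int_\cD\sigma^2\,\Gamma_s(\delta)<\infty$ &
 \multicolumn{2}{c}{$\delta Z\in\HL s$ almost surely}\\
\hline
$\cD,\ac,\kappa$ & no condition & \multicolumn{2}{c|}{$\rho\delta\in H^s(\cD)$} &
 $\delta e_j\in\HL s$ for all $j$\\
\hline
$\cD,\ac,\kappa,\kt$ & \multicolumn{3}{c|}{no condition} &
 $\BC k$, $k=\lfloor\beta-\frac54\rfloor$\\
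\hline
\end{tabular}
\end{table}

\subsection{Equivalence and orthogonality}

We recover $\ac$ by testing on rapidly oscillating functions, as one does for
the principal symbol in semiclassical analysis. The first lemma shows that this
needs no regularity of $\ac$. In the next two proofs $L_2(\cD)$ is complexified.

\begin{lemma}\label{lem:symbol}
Fix $\xi\in\R^d$ and put $p:=\xi^\top\ac\,\xi$. For $h>0$ let $U_h$ be
multiplication by $\exp(i\xi\cdot x/h)$. If $f$ is continuous on $[0,\infty)$ and
vanishes at infinity, then $U_h^*f(h^2L)U_h$ converges strongly to multiplication
by $f(p)$ as $h\to0$.
\end{lemma}

\begin{proof}
The functions $f$ with this property form a uniformly closed algebra. By the
Stone--Weierstrass theorem it suffices to treat $f(\lambda)=(1+\lambda)^{-1}$.
Let $\psi\in C_c^\infty(\cD)$ and $h\le1$, and set
\[
 u:=U_h\psi,\qquad w:=u-(\Id+h^2L)^{-1}\bigl((1+p)u\bigr)\in H^1_0(\cD).
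\]
Since $(1+p)C_c^\infty(\cD)$ is dense in $L_2(\cD)$, we only need to show that
$\|w\|\to0$.

Write $|w|_h^2:=\|w\|^2+h^2a_L(w,w)$. For $\Phi\in L_2(\cD)^d$ define
\[
 \ell_h(\Phi):=(iU_h\Phi,h\nabla w)-(U_h\,\xi\cdot\Phi,w),
\]
so that $|\ell_h(\Phi)|\le C\|\Phi\|\,|w|_h$. The definition of $w$ and the
identity $h\nabla u=i\xi u+hU_h\nabla\psi$ give
\[
 |w|_h^2=h^2a_L(u,w)-(pu,w)=\ell_h(\psi\ac\xi)+O(h)\,|w|_h .
\]
If $\Phi\in C_c^\infty(\cD)^d$, integration by parts yields
$\ell_h(\Phi)=-h(iU_h\nabla\cdot\Phi,w)$. Hence
$\limsup_{h\to0}|w|_h\le C\|\psi\ac\xi-\Phi\|$ for every such $\Phi$, and the
right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:a}
If $\HL{2\beta}=\hd{2\bt}{\Lt}$ and \eqref{eq:opt} holds with the constant $c$,
then $\beta=\bt$ and $\act=c\ac$.
\end{lemma}

\begin{proof}
We have $L^{-\beta}=\Lt^{-\bt}T$ with an isomorphism $T$. The singular values of
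$L^{-\beta}$ and $\Lt^{-\bt}$ are thus comparable, and \eqref{eq:weyl} gives
$\beta=\bt$. After replacing $L$ by $cL$ we may assume that $c=1$.

Put $K:=T^*T-\Id$ and $f(\lambda):=(1+\lambda^{2\beta})^{-1}$. Let
$R:=f(h^2L)$ and $\widetilde R:=f(h^2\Lt)$. The operators $L^{2\beta}$ and
$\Lt^{2\beta}$ have the same form domain. For $u,v\in L_2(\cD)$ we therefore have
the resolvent identity
\begin{align*}
 ((R-\widetilde R)u,v)
 &=h^{4\beta}\bigl[(\Lt^\beta Ru,\Lt^\beta\widetilde Rv)
   -(L^\beta Ru,L^\beta\widetilde Rv)\bigr]\\
 &=\bigl(KX_hu,\;T^{-1}h^{2\beta}\Lt^\beta\widetilde Rv\bigr),
 \qquad X_h:=h^{2\beta}L^\beta R .
\end{align*}
By the spectral theorem, $\|h^{2\beta}\Lt^\beta\widetilde R\|\le1$, and the $X_h$
are self-adjoint contractions that tend strongly to zero. As $K$ is compact and
self-adjoint, $\|KX_h\|=\|X_hK\|\to0$. Consequently $\|R-\widetilde R\|\to0$.
Lemma~\ref{lem:symbol} gives $f(\xi^\top\ac\,\xi)=f(\xi^\top\act\,\xi)$ almost
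everywhere, for each $\xi\in\mathbb Q^d$. Since $f$ is injective, $\ac=\act$.
\end{proof}

The next lemma extends \cite[Lemma~4.10]{BK} to measurable coefficients. For
stationary fields, localized trigonometric functions are used for a similar
purpose in \cite{Castruccio,Pillai}.

\begin{lemma}\label{lem:kappa}
If $d\ge4$, $\delta\in L_\infty(\cD)$ and $L^{-1/2}\delta L^{-1/2}\in\cL_2$, then
$\delta=0$.
\end{lemma}

\begin{proof}
The assumption says that $(u,v)\mapsto(\delta u,v)$ is a Hilbert--Schmidt form on
$\HL1$. This property passes to closed subspaces and to equivalent inner
products. For every cube $Q=z+(0,\ell)^d\subset\cD$ it thus holds on $H^1_0(Q)$
with the inner product $(\nabla u,\nabla v)$. The functions
$f_n(x)=\prod_{i=1}^d\sin(\pi n_i(x_i-z_i)/\ell)$, $n\in\N^d$, are orthogonal in
this space, and $\|\nabla f_n\|\asymp|n|$. Therefore
\[
 \sum_{n\in\N^d}|n|^{-4}\Bigl(\int_Q\delta f_n^2\rd x\Bigr)^2<\infty .
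\]
By the Riemann--Lebesgue lemma, $\int_Q\delta f_n^2\to2^{-d}\int_Q\delta$ as
$\min_in_i\to\infty$. For $d\ge4$ the sum of $|n|^{-4}$ over $\min_in_i\ge n_0$
diverges for every $n_0$. Hence $\int_Q\delta=0$ for all such cubes, and
$\delta=0$ by Lebesgue's differentiation theorem.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:equiv}
Let Assumption~\ref{ass:rough} hold and let $\beta,\bt>d/4$.
\begin{enumerate}[label=\textup{\Roman*.}]
\item For $d\le3$, the measures $\mu$ and $\mut$ are equivalent if and only if
$\beta=\bt$, $\ac=\act$, $m-\mt\in\HL{2\beta}$ and, in case $\beta>1$, the
function $\delta=\kt^2-\kappa^2$ satisfies
\begin{equation}\label{eq:HS}
 \sum_j\lambda_j^{-2\beta}\,\|\delta e_j\|_{2\beta-2,L}^2<\infty .
\end{equation}
Condition \eqref{eq:HS} holds if and only if $\delta Z\in\HL{2\beta-2}$ almost
surely, where $Z\sim\mathsf N(0,L^{-2\beta})$.
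\item For $d\ge4$, they are equivalent if and only if $\beta=\bt$, $\ac=\act$,
$m-\mt\in\HL{2\beta}$ and $\kappa^2=\kt^2$.
\end{enumerate}
In all other cases they are orthogonal.
\end{theorem}

\begin{proof}
By the Feldman--H\'ajek theorem and Lemma~\ref{lem:a} with $c=1$, the conditions
$\beta=\bt$, $\ac=\act$ and $m-\mt\in\HL{2\beta}$ are necessary. Assume them. Then
$\Lt=L+\delta$, and equivalence amounts to $\PP(\beta,\cL_2)$.

If $d\le3$, then $L^{-1}\in\cL_2$ by \eqref{eq:weyl}, and \eqref{eq:HS} says that
$N_\beta\in\cL_2$. The characterization in I follows from
Proposition~\ref{prop:abstract}.I--II. The sum in \eqref{eq:HS} equals
$\mathsf E\|\delta Z\|_{2\beta-2,L}^2$. By Fernique's theorem, this expectation is
finite if and only if $\|\delta Z\|_{2\beta-2,L}$ is almost surely finite.

If $d\ge4$, then $\beta>1$. By Proposition~\ref{prop:abstract}.II and
Lemma~\ref{lem:kappa}, $\PP(\beta,\cL_2)$ forces $\delta=0$. The converse is
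trivial.
\end{proof}

\subsection{Uniformly asymptotically optimal linear prediction}

For $\delta\in L_\infty(\cD)$ define
\[
 \beta_*(\delta):=\sup\bigl\{\gamma\ge1:\ \delta\HL{2\gamma}\subset\HL{2\gamma-2}\bigr\}
 \in[1,\infty].
\]

\begin{theorem}\label{thm:kriging}
Let Assumption~\ref{ass:rough} hold, let $d\in\N$ and $\beta,\bt>d/4$. Then $\mut$
is asymptotically optimal for $\mu$ if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta=\bt$, $m-\mt\in\HL{2\beta}$ and $\act=c\ac$ for a constant $c>0$, and
\item either $\beta\le1$, or $N:=c^{-1}L^{\beta-1}\delta L^{-\beta}$ satisfies
\eqref{eq:essunitary}, where $\delta=\kt^2-c\kappa^2$.
\end{enumerate}
Condition \textup{(b)} holds if $N$ is compact. It holds if
$\beta<\beta_*(\delta)$, and it fails if $\beta>\beta_*(\delta)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:a}, condition (a) is necessary, and the constants $c$ in (a)
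and in \eqref{eq:opt} must agree. Given (a), asymptotic optimality is therefore
the property $\PP(\beta,\cK)$ for $A=cL$ and $B=\delta$. Here $N_\beta=N$, so
Proposition~\ref{prop:abstract} gives the characterization and the sufficiency of
compactness. If $1<\beta<\beta_*(\delta)$, then $N$ is compact by
Lemma~\ref{lem:factor}(ii), applied with a larger exponent. If
$\beta>\beta_*(\delta)$, then $N$ is not bounded.
\end{proof}

\subsection{A weighted Sobolev condition}

For $\beta\le3/2$ we can evaluate \eqref{eq:HS} without further assumptions. We
use the Sobolev--Slobodeckij norm on $H^s(\cD)$ for fractional $s$.

\begin{lemma}\label{lem:loc}
If $r\in(0,1]$, $\delta\in L_\infty(\cD)$ and $\delta e_1\in\HL r$, then
$\delta\in H^r_{\mathrm{loc}}(\cD)$.
\end{lemma}

\begin{proof}
By interpolation, extension by zero maps $\HL r$ into $H^r(\R^d)$. Let
$\chi\in C_c^\infty(\cD)$. Since $e_1$ is positive and continuous,
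$\chi/e_1\in H^1(\R^d)\cap L_\infty(\R^d)$. The space
$H^r(\R^d)\cap L_\infty(\R^d)$ is an algebra, so it contains
$\chi\delta=(\chi/e_1)(\delta e_1)$.
\end{proof}

Let $p_t(x,y)$ be the heat kernel of the Dirichlet Laplacian on $\cD$. For
$s\in(0,1)$ put
\[
 J_s(x,y):=\int_0^\infty t^{-1-s}p_t(x,y)\rd t,\qquad
 \Gamma_s(\delta)(x):=\int_\cD|\delta(x)-\delta(y)|^2J_s(x,y)\rd y .
\]
Comparison with the heat kernel of $\R^d$ gives $J_s(x,y)\le C|x-y|^{-d-2s}$. We
also set $\Gamma_1(\delta):=|\nabla\delta|^2$ if
$\delta\in H^1_{\mathrm{loc}}(\cD)$, and $\Gamma_1(\delta):=\infty$ otherwise.

\begin{proposition}\label{prop:weighted}
Let $d\le3$, $\beta\in(1,3/2]$, $s=2\beta-2$ and $\delta\in L_\infty(\cD)$. With
$\sigma$ as in \eqref{eq:sigma}, condition \eqref{eq:HS} is equivalent to
\[
 \int_\cD\sigma^2\,\Gamma_s(\delta)\rd x<\infty .
\]
In particular, $\delta\in H^s(\cD)$ is sufficient and
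$\delta\in H^s_{\mathrm{loc}}(\cD)$ is necessary.
\end{proposition}

\begin{proof}
Let $s<1$. By interpolation, $\HL s=\hd s{-\Delta}$. We have
$\int_0^\infty t^{-1-s}(1-\exp(-t\lambda))\rd t=C_s\lambda^s$ and
\[
 (u-\exp(t\Delta)u,u)=\frac12\iint|u(x)-u(y)|^2p_t(x,y)\rd x\rd y
 +\int u(x)^2\Bigl(1-\int p_t(x,y)\rd y\Bigr)\rd x .
\]
Hence there is a function $K_s\ge0$ such that, for all $u\in L_2(\cD)$,
\[
 \|u\|_{s,L}^2\asymp[u]^2:=\iint|u(x)-u(y)|^2J_s(x,y)\rd x\rd y+\int u^2K_s\rd x .
\]
Write $\delta(x)u(x)-\delta(y)u(y)=u(x)(\delta(x)-\delta(y))+\delta(y)(u(x)-u(y))$.
For $u\in\HL s$ the triangle inequality then gives
\begin{equation}\label{eq:leibniz}
 [\delta u]\le\bigl\|u\,\Gamma_s(\delta)^{1/2}\bigr\|+\|\delta\|_{L_\infty}[u],\qquad
 \bigl\|u\,\Gamma_s(\delta)^{1/2}\bigr\|\le[\delta u]+\|\delta\|_{L_\infty}[u].
\end{equation}

Let $s=1$. By Lemma~\ref{lem:loc} we may assume that
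$\delta\in H^1_{\mathrm{loc}}(\cD)$. Put $[u]:=\|\nabla u\|$ on $H^1_0(\cD)$ and
$[u]:=\infty$ elsewhere. Then \eqref{eq:leibniz} follows from the product rule.
Here we use that a function in $H^1(\cD)$ belongs to $H^1_0(\cD)$ if its modulus
is dominated by that of a function in $H^1_0(\cD)$ \cite[Lemma~1.25]{HKM}.

In both cases, insert $u=\lambda_j^{-\beta}e_j$ in \eqref{eq:leibniz}, square, and
sum over $j$. Since
$\sum_j\lambda_j^{-2\beta}[e_j]^2\asymp\sum_j\lambda_j^{-2}<\infty$, this proves
the equivalence. The last assertion follows from the boundedness of $\sigma$, the
bound on $J_s$, and Lemma~\ref{lem:loc}.
\end{proof}

\begin{example}
Let $d\le3$, $m=\mt$, $\beta=\bt$ and $\ac=\act$. Let $\kt^2-\kappa^2$ be the
indicator of a ball whose closure lies in $\cD$. This function is in $H^s(\cD)$
for $s<1/2$ and is not in $H^{1/2}_{\mathrm{loc}}(\cD)$. So the measures are
equivalent if and only if $\beta<5/4$. For $\beta\ge5/4$, Lemma~\ref{lem:loc}
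shows that $N$ is not bounded, so asymptotic optimality fails as well. Thus the
statements of \cite{BK} become false if smoothness is simply dropped.
\end{example}

\section{Explicit conditions for a smooth reference model}\label{sec:smooth}

In this section we add the following hypothesis. It does not concern $\act$ or
$\kt$.

\begin{assumption}\label{ass:smooth}
The boundary $\partial\cD$ is of class $C^\infty$, and $\kappa$ and the entries
of $\ac$ belong to $C^\infty(\overline\cD)$.
\end{assumption}

We put $\rho:=e_1$. This function is smooth on $\overline\cD$ and, by Hopf's
lemma, comparable with $\operatorname{dist}(\cdot,\partial\cD)$. The letter $L$
also denotes the differential expression. Let
$\mathfrak E:=\{2k+1/2:k\in\N_0\}$. We use three facts.
\begin{enumerate}[label=(F\arabic*)]
\item For all $r\ge0$, $\HL r\hookrightarrow H^r(\cD)$. If $r\notin\mathfrak E$,
then $\HL r$ consists of those $v\in H^r(\cD)$ for which $L^jv=0$ on
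$\partial\cD$ whenever $j\in\N_0$ and $2j+1/2<r$, and the two norms are
equivalent on $\HL r$ \cite[Lemma~4.3]{BK}.
\item For $v\in L_2(\cD)$ we have
$\|v\|_{1/2,L}\asymp\|v\|_{H^{1/2}(\cD)}+\|\rho^{-1/2}v\|$
\cite[Chapter~1, Theorem~11.7]{LM}.
\item If $\theta>1/2$, $v\in H^\theta(\cD)$ and $\rho^{-1/2}v\in L_2(\cD)$, then
$v=0$ on $\partial\cD$. Indeed, the $L_2$-norm of the trace of $v$ at distance
$t$ from $\partial\cD$ is continuous in $t\ge0$, and it is square integrable with
respect to $t^{-1}\rd t$.
\end{enumerate}
By (F1), the space $\HL\infty:=\bigcap_r\HL r$ consists of the
$v\in C^\infty(\overline\cD)$ with $L^jv=0$ on $\partial\cD$ for all $j$.

\subsection{Smooth coefficients and the exceptional values}

For $\delta\in C^\infty(\overline\cD)$ and an integer $k$ consider the condition
\[
 \BC k:\qquad L^j(\delta v)=0\ \text{ on }\partial\cD
 \quad\text{for all }v\in\HL\infty\text{ and }0\le j\le k .
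\]
It holds automatically if $k\le0$. For $\act=c\ac$ it is the first of the two
families of boundary conditions in \cite[Theorem~4.7]{BK}, tested on smooth
functions.

\begin{theorem}\label{thm:smooth}
Let Assumption~\ref{ass:smooth} hold and let $\kt^2\in C^\infty(\overline\cD)$.
Let $\beta,\bt>d/4$ be arbitrary and put $k:=\lfloor\beta-5/4\rfloor$.
\begin{enumerate}[label=\textup{\Roman*.}]
\item For $d\le3$, $\mu$ and $\mut$ are equivalent if and only if $\beta=\bt$,
$m-\mt\in\HL{2\beta}$, $\ac=\act$, and $\kt^2-\kappa^2$ satisfies $\BC k$.
\item For every $d$, $\mut$ is asymptotically optimal for $\mu$ if and only if
$\beta=\bt$, $m-\mt\in\HL{2\beta}$, $\act=c\ac$ for some $c>0$, and
$\kt^2-c\kappa^2$ satisfies $\BC k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:equiv} and~\ref{thm:kriging} we may assume $\beta>1$, and
two implications remain to be shown. The first is that
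$\delta\HL{s+2}\subset\HL s$ implies $\BC k$. The second is that $\BC k$ makes
$\delta\colon\HL{s+2}\to\HL s$ compact, and Hilbert--Schmidt if $d\le3$. Note
that $2k+1/2\le s<2k+5/2$.

Suppose that $\delta\HL{s+2}\subset\HL s$. Let $v\in\HL\infty$ and $0\le j\le k$.
Then $L^j(\delta v)$ is smooth on $\overline\cD$ and lies in
$\HL{s-2j}\subset\HL{1/2}$. By (F2) and (F3) it vanishes on $\partial\cD$.

Now assume $\BC k$. Choose $r$ with $s<r<\min\{s+1/2,\,2k+5/2\}$, so that
$r\notin\mathfrak E$. For $v\in\HL\infty$, (F1) gives $\delta v\in\HL r$ and
\[
 \|\delta v\|_{r,L}\le C\|\delta v\|_{H^r(\cD)}\le C'\|v\|_{r,L}.
\]
By density, $\delta$ is bounded on $\HL r$. Thus $\delta\colon\HL{s+2}\to\HL s$
factors through the compact embedding $\HL{s+2}\hookrightarrow\HL r$. Since
$s+2-r>3/2$, this embedding is Hilbert--Schmidt for $d\le3$ by \eqref{eq:weyl}.
\end{proof}

Each value $\beta\in\N+1/4$ therefore behaves like the values just above it.

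\subsection{The exact regularity of the perturbation}

We now allow an arbitrary $\kt\in L_\infty(\cD)$.

\begin{lemma}\label{lem:sharp}
Let Assumption~\ref{ass:smooth} hold. Let $d\le3$, $\beta>\max\{1,(d+2)/4\}$ and
$\delta\in L_\infty(\cD)$. If $\delta e_j\in\HL s$ for every $j$, then
\eqref{eq:HS} holds.
\end{lemma}

\begin{proof}
\textbf{Case I:} $s\le1$. Since $2\beta>1+d/2$, the space $\HL{2\beta}$ embeds in
$C^1(\overline\cD)$, and its elements vanish on $\partial\cD$. Hence
\[
 \sigma(x)=\sup\{|v(x)|:\|v\|_{2\beta,L}\le1\}\le C\rho(x).
\]
By Lemma~\ref{lem:loc} and \eqref{eq:leibniz} with $u=e_1$, the integral of
$\rho^2\Gamma_s(\delta)$ is finite. Proposition~\ref{prop:weighted} gives the
claim.

\textbf{Case II:} $s>1$. The functions $v_j:=\lambda_j^{-\beta}e_j$ form an
orthonormal basis of $\HL{s+2}$. Fix a non-integer $r\in(s,s+1/2)$. As $d\le3$,
the space $\HL{s+2}$ embeds in the H\"older space $C^r(\overline\cD)$. By
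Lemma~\ref{lem:divide}, $v\mapsto v/\rho$ is bounded from $\HL{s+2}$ to
$C^{r-1}(\overline\cD)$. The same lemma, applied to $F:=\delta\rho\in\HL s$, gives
$\delta\in H^{s-1}(\cD)$. Also $\delta=F/\rho\in H^s_{\mathrm{loc}}(\cD)$, and in
$\cD$ we have
\[
 \nabla(\delta v)=\delta\,\nabla v+(\nabla F-\delta\nabla\rho)\,\frac v\rho .
\]
Each term on the right is a fixed function in $H^{s-1}(\cD)$ times a function in
$C^{r-1}(\overline\cD)$ that depends boundedly and linearly on $v\in\HL{s+2}$.
The same is true of $\delta v$ itself. Lemma~\ref{lem:holder} therefore yields
\begin{equation}\label{eq:HSsob}
 \sum_j\|\delta v_j\|_{H^s(\cD)}^2<\infty .
\end{equation}
If $s\notin\mathfrak E$, then \eqref{eq:HS} follows from (F1), because
$\delta v_j\in\HL s$.

It remains to treat $s=2k+1/2$ with $k\ge1$. Here
$\|\delta v_j\|_{s,L}=\|L^k(\delta v_j)\|_{1/2,L}$. By (F2) and \eqref{eq:HSsob}
it suffices to prove that
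\begin{equation}\label{eq:weightsum}
 \sum_j\|\rho^{-1/2}L^k(\delta v_j)\|^2<\infty .
\end{equation}
Each term is finite by (F2). In $\cD$, Leibniz' rule gives
$L^k(\delta v)=\sum_{|\alpha|\le2k}G_\alpha\partial^\alpha v$. The function
$G_\alpha$ is obtained from $\delta$ by a differential operator of order at most
$2k-|\alpha|$ with coefficients in $C^\infty(\overline\cD)$. Thus
$G_\alpha\in H^{|\alpha|-1/2}(\cD)$ for $|\alpha|\ge1$. To eliminate $G_0$,
subtract $v/\rho$ times the same identity for $\rho$:
\begin{equation}\label{eq:three}
 L^k(\delta v)=\frac v\rho\,L^kF
 +\sum_{|\alpha|=1}\rho\,G_\alpha\,\partial^\alpha\Bigl(\frac v\rho\Bigr)+Rv,
 \qquad
 Rv:=\sum_{2\le|\alpha|\le2k}G_\alpha
 \Bigl(\partial^\alpha v-\frac v\rho\,\partial^\alpha\rho\Bigr).
\end{equation}
The functions $\rho^{-1/2}L^kF$ and $\rho^{1/2}G_\alpha$, $|\alpha|=1$, belong to
$L_2(\cD)$, and $r-1>1$. By Lemma~\ref{lem:holder}, the first two terms of
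\eqref{eq:three} thus make a finite contribution to \eqref{eq:weightsum}. It
follows in particular that $\rho^{-1/2}Rv_j\in L_2(\cD)$ for each $j$.

Finally, fix $\theta\in(1/2,r-2k)$. The brackets in $Rv$ depend boundedly on $v$
as elements of $C^{r-2k}(\overline\cD)$, and their coefficients lie in
$H^{3/2}(\cD)$. By Lemma~\ref{lem:holder},
$\sum_j\|Rv_j\|_{H^\theta(\cD)}^2<\infty$. By (F3) and (F1),
$Rv_j\in\HL\theta\subset\HL{1/2}$, so that (F2) gives
$\|\rho^{-1/2}Rv_j\|\le C\|Rv_j\|_{H^\theta(\cD)}$. This proves
\eqref{eq:weightsum}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{ass:smooth} hold, let $d\le3$ and
$\beta=\bt>\max\{1,(d+2)/4\}$. Suppose that $m-\mt\in\HL{2\beta}$ and
$\act=c\ac$. For $\kt\in L_\infty(\cD)$ and $\delta=\kt^2-c\kappa^2$ the
following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mut$ is asymptotically optimal for $\mu$;
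\item the Cameron--Martin spaces $\HL{2\beta}$ and $\hd{2\beta}{\Lt}$ coincide;
\item $\delta e_j\in\HL{2\beta-2}$ for every $j\in\N$.
\end{enumerate}
If $c=1$, they are also equivalent to equivalence of $\mu$ and $\mut$. If
$\beta<9/4$, they are equivalent to $\rho\delta\in H^{2\beta-2}(\cD)$.
\end{theorem}

\begin{proof}
By definition, (i) implies (ii). Under (ii), $\Lt e_j\in\hd s{\Lt}=\HL s$, which
gives (iii). Under (iii), Lemma~\ref{lem:sharp} gives \eqref{eq:HS}. This implies
(i) by Theorem~\ref{thm:kriging}. For $c=1$ it implies equivalence by
Theorem~\ref{thm:equiv}, and equivalence in turn implies (ii).

Condition (iii) with $j=1$ gives $\rho\delta\in H^s(\cD)$. Conversely, let
$\rho\delta\in H^s(\cD)$ with $s<5/2$. The function $e_j/\rho$ is smooth on
$\overline\cD$ by Lemma~\ref{lem:divide}. Hence $\delta e_j\in H^s(\cD)$ and
$|\delta e_j|\le C_j\rho$. Now (F1)--(F3) give $\delta e_j\in\HL s$.
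\end{proof}

\subsection{Solving the boundary conditions}

Equip $\overline\cD$ with the Riemannian metric $g=\ac^{-1}$, and let $t$ be the
$g$-distance to $\partial\cD$. In boundary normal coordinates
$(t,y)\in[0,t_0)\times\partial\cD$ we have $g=\mathrm dt^2+g_t$, where $g_t$ is a
metric on $\partial\cD$. Let $\nabla_y$ be the gradient for $g_0$. The shape
operator, which represents the second fundamental form, is
\[
 \cS:=-\tfrac12\,g_0^{-1}\,\partial_tg_t|_{t=0}.
\]
If $\ac$ is the identity matrix, its eigenvalues are the usual principal
curvatures. For $d=1$ all tangential terms are absent. In this subsection,
subscripts on functions denote Taylor coefficients: $u\sim\sum_nu_n(y)t^n$. For a
relatively open set $\Sigma\subset\partial\cD$, we say that $\BC k$ holds
\emph{on $\Sigma$} if the traces in its definition vanish on $\Sigma$.

Write Lebesgue measure as $\omega(t,y)\rd t\rd S(y)$, and let $\dv$ be the
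divergence on $\partial\cD$ with respect to the surface measure $\mathrm dS$. The
usual conjugation with $\omega^{1/2}$ gives
\[
 P:=\omega^{1/2}L\,\omega^{-1/2}=-\partial_t^2+Q(t),\qquad
 Q(t)\psi=-\dv(g_t^{-1}\mathrm d\psi)+q(t,\cdot)\psi,
\]
with a smooth function $q$. If $Q(t)\sim\sum_nQ_nt^n$, then
\begin{equation}\label{eq:Q1}
 Q_1\psi=-2\dv(\cS\nabla_y\psi)+q_1\psi,\qquad
 (Pu)_i=-(i+1)(i+2)u_{i+2}+\sum_{l=0}^iQ_lu_{i-l}.
\end{equation}

\begin{lemma}\label{lem:jets}
Let $n\in\N_0$, and let $f$ be smooth with $f=O(t^{2n})$ along $\Sigma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ satisfies $\BC{n+1}$ on $\Sigma$ if and only if $f_{2n+1}=0$ on
$\Sigma$.
\item $f$ satisfies $\BC{n+2}$ on $\Sigma$ if and only if, on $\Sigma$, we have
$f_{2n+1}=0$ and
\begin{equation}\label{eq:second}
 \frac1{12}f_{2n}\,Q_1\psi+f_{2n+3}\,\psi=\frac1{8n+12}\,Q_1(f_{2n}\psi)
 \qquad\text{for all }\psi\in C^\infty(\partial\cD).
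\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
All identities between Taylor coefficients are meant on $\Sigma$. Let $\cV_k$ be
the set of smooth $u$ with $(P^ju)_0=0$ for $0\le j\le k$.

\textbf{Step 1.} We claim that, for $u=O(t^{2n+1})$,
\begin{equation}\label{eq:claim}
 \begin{split}
 u\in\cV_{n+1}&\iff u_{2n+2}=0,\\
 u\in\cV_{n+2}&\iff u_{2n+2}=0\ \text{ and }\ (8n+12)\,u_{2n+4}=Q_1u_{2n+1}.
 \end{split}
\end{equation}
For $n=0$, \eqref{eq:Q1} gives $(Pu)_0=-2u_2$. If $u_2=0$, it also gives
$(P^2u)_0=24u_4-2Q_1u_1$. This proves the claim for $n=0$.

Let $n\ge1$. Then $Pu=O(t^{2n-1})$, and $u\in\cV_j$ if and only if
$Pu\in\cV_{j-1}$. Moreover,
\[
 (Pu)_{2n-1}=-2n(2n+1)u_{2n+1},\qquad (Pu)_{2n}=-(2n+1)(2n+2)u_{2n+2}.
\]
The first equivalence follows by induction. If $u_{2n+2}=0$, then
\[
 (Pu)_{2n+2}=-(2n+3)(2n+4)u_{2n+4}+Q_1u_{2n+1}.
\]
By induction, $Pu\in\cV_{n+1}$ exactly when this equals
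$Q_1(Pu)_{2n-1}/(8n+4)=-\frac n2Q_1u_{2n+1}$. Solving for $u_{2n+4}$ gives the
second equivalence.

\textbf{Step 2.} Condition $\BC k$ for $f$ says that $fv\in\cV_k$ for all
$v\in\omega^{1/2}\HL\infty$. By Step~1 with $n=0$, such $v$ satisfy $v_0=v_2=0$
and $v_4=Q_1v_1/12$.

The coefficient $v_1$ can be any $\psi\in C^\infty(\partial\cD)$. Indeed,
$(P^jv)_0$ equals $(-1)^j(2j)!\,v_{2j}$ plus terms that involve only
$v_0,\dots,v_{2j-1}$. We may thus prescribe the odd coefficients, solve for the
even ones, and apply Borel's lemma.

For $u=fv$ we now have $u=O(t^{2n+1})$ and
\[
 u_{2n+1}=f_{2n}\psi,\qquad u_{2n+2}=f_{2n+1}\psi,\qquad
 u_{2n+4}=\tfrac1{12}f_{2n}Q_1\psi+f_{2n+1}v_3+f_{2n+3}\psi .
\]
Both assertions follow from \eqref{eq:claim}.
\end{proof}

The constants $1/12$ and $1/(8n+12)$ in \eqref{eq:second} agree only for $n=0$.
This is the source of the rigidity in part III of the next theorem. Part I was
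obtained in \cite[Subsection~4.2]{BK}.

\begin{theorem}\label{thm:bc}
Let Assumption~\ref{ass:smooth} hold, let $\delta\in C^\infty(\overline\cD)$, and
let $\Sigma\subset\partial\cD$ be relatively open. The following statements hold
on $\Sigma$.
\begin{enumerate}[label=\textup{\Roman*.}]
\item $\BC1$ holds if and only if $\delta_1=0$.
\item $\BC2$ holds if and only if $\delta_1=\delta_3=0$ and
$\cS\nabla_y\delta_0=0$.
\item Let $d\ge2$ and $k\ge2$, and let $\cS$ be invertible on a dense subset of
$\Sigma$. Then $\BC k$ holds if and only if $\delta_0$ is locally constant and
\[
 \delta=\delta_0+\delta_{2k-2}(y)\,t^{2k-2}+O(t^{2k}).
\]
\item Let $\Sigma$ be flat, let $\ac$ and $\kappa$ be constant near $\Sigma$, and
let $k\ge1$. Then $\BC k$ holds if and only if
$\delta_1=\delta_3=\dots=\delta_{2k-1}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For I and II apply Lemma~\ref{lem:jets} with $n=0$. By \eqref{eq:Q1}, equation
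\eqref{eq:second} then reads
\[
 12\,\delta_3\psi=-4\,g_0(\cS\nabla_y\delta_0,\nabla_y\psi)
 -2\dv(\cS\nabla_y\delta_0)\,\psi .
\]
This holds for all $\psi$ exactly when $\cS\nabla_y\delta_0=0$ and $\delta_3=0$.

III. Assume $\BC k$. By II and continuity, $\delta_0$ is locally constant. Its
extension as a function independent of $t$ satisfies every $\BC j$ on $\Sigma$.
So $f:=\delta-\delta_0=O(t^2)$ satisfies $\BC k$ on $\Sigma$. Suppose that
$f=O(t^{2n})$ with $1\le n\le k-2$. Lemma~\ref{lem:jets}(ii) gives $f_{2n+1}=0$.
Comparing the second-order terms in \eqref{eq:second} gives
\[
 \Bigl(\frac1{12}-\frac1{8n+12}\Bigr)f_{2n}\,\cS=0 .
\]
Hence $f_{2n}=0$, that is, $f=O(t^{2n+2})$. By induction $f=O(t^{2k-2})$. For such
$f$, Lemma~\ref{lem:jets}(i) with $n=k-1$ shows that $\BC k$ is equivalent to
$f_{2k-1}=0$. This proves both implications.

IV. Here $Q(t)$ does not depend on $t$, so $P$ preserves the parity of Taylor
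series. Thus $u\in\cV_k$ if and only if $u_0=u_2=\dots=u_{2k}=0$. Every
$v\in\omega^{1/2}\HL\infty$ therefore has an odd Taylor series, and $v_1$ is
arbitrary. The even part of $\delta v$ is $v$ times the odd part of $\delta$, and
the claim follows.
\end{proof}

\begin{remark}
Let $\ac$ be constant. Part III applies with $\Sigma=\partial\cD$ whenever
$d\ge2$ and $\partial\cD$ is real analytic. Indeed, on each component of
$\partial\cD$ the function $\det\cS$ is analytic, and it is nonzero at a point
farthest from the origin. If $\kappa$ is also constant and $d\le2$, then
Theorem~\ref{thm:bc} determines $\BC k$ on every smooth domain. For $d=2$ this is
because the set where the curvature is nonzero and the interior of its complement
have a dense union.
\end{remark}

\begin{example}
Let $\ac=\act$ be the identity matrix, let $\kappa$ be constant, and let $m=\mt$
and $\beta=\bt$. Suppose that $\kt^2-\kappa^2$ is smooth and equals
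$\operatorname{dist}(\cdot,\partial\cD)^2$ near $\partial\cD$. On an interval the
measures are equivalent for every $\beta$. On a ball in $\R^2$ or $\R^3$,
condition $\BC2$ holds and $\BC3$ fails. There they are equivalent if and only if
$\beta<17/4$.
\end{example}

\section{Discussion}\label{sec:discussion}

The parameters $\beta$ and $\ac$ are determined by the equivalence class of the
measure under no regularity assumption at all, and so is $\kappa^2$ when $d\ge4$.
For $d\le3$ and $\beta\le1$, no bounded change of $\kappa^2$ can be detected with
certainty. For larger $\beta$ a change can be detected through its roughness, or
through its behavior at the boundary.

The proofs of Theorems~\ref{thm:equiv} and~\ref{thm:kriging} use the boundary
conditions only through \eqref{eq:weyl} and through the fact that the common form
domain lies between $H^1_0(\cD)$ and $H^1(\cD)$. They therefore apply unchanged to
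Neumann conditions on a Lipschitz domain, provided that neither $\kappa$ nor
$\kt$ vanishes almost everywhere.

Two questions are not settled here. First, for rough data and the single value
$\beta=\beta_*(\delta)>1$, we do not know whether the exact criterion
\eqref{eq:essunitary} for prediction always reduces to compactness of $N$. It
does in the settings of Theorems~\ref{thm:smooth} and~\ref{thm:sharp}. Second,
for $k\ge3$ we have no closed form of $\BC k$ on open parts of the boundary where
$\cS$ is singular, or for $d=1$, except in the situation of
Theorem~\ref{thm:bc}.IV.

\appendix
\section{Auxiliary results on function spaces}\label{app}

Assumption~\ref{ass:smooth} holds throughout this appendix.

\begin{lemma}\label{lem:divide}
Let $r>1$. On functions that vanish on $\partial\cD$, the map $v\mapsto v/\rho$ is
bounded from $H^r(\cD)$ to $H^{r-1}(\cD)$. If $r\notin\N$, it is also bounded from
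$C^r(\overline\cD)$ to $C^{r-1}(\overline\cD)$.
\end{lemma}

\begin{proof}
By a partition of unity and a change of coordinates, we may work on a half-space
$\{(t,y):t>0\}$, with $\rho$ equal to $t$ times a smooth positive function. There
\[
 \frac{v(t,y)}t=\int_0^1(\partial_tv)(\theta t,y)\rd\theta .
\]
For $\theta\in(0,1]$, the dilation $f\mapsto f(\theta t,y)$ has norm at most
$\theta^{-1/2}$ on the Sobolev spaces of integer order. By interpolation its norm
on $H^{r-1}$ is at most $C\theta^{-1/2}$. On $C^{r-1}$ its norm is bounded
uniformly in $\theta$. Integration over $\theta$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $0\le r<r'$ and $G\in H^r(\cD)$. Let $X$ be a bounded linear map from a
separable Hilbert space $H$ to $C^{r'}(\overline\cD)$. Then $v\mapsto G\cdot Xv$
is Hilbert--Schmidt from $H$ to $H^r(\cD)$.
\end{lemma}

\begin{proof}
By Leibniz' rule it suffices to consider $0\le r<r'<1$. Let $(v_j)$ be an
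orthonormal basis of $H$ and put $f_j:=Xv_j$. Parseval's identity, applied to the
functionals $v\mapsto Xv(x)$ and $v\mapsto Xv(x)-Xv(y)$, gives
\[
 \sum_jf_j(x)^2\le C,\qquad \sum_j|f_j(x)-f_j(y)|^2\le C|x-y|^{2r'} .
\]
The first bound yields $\sum_j\|Gf_j\|^2\le C\|G\|^2$, which settles $r=0$.
Together the two bounds yield
\[
 \sum_j|G(x)f_j(x)-G(y)f_j(y)|^2\le C|G(x)-G(y)|^2+C\,G(y)^2|x-y|^{2r'} .
\]
For $0<r<r'$ the right side is integrable against $|x-y|^{-d-2r}$ over
$\cD\times\cD$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anderes} E.~Anderes. On the consistent separation of scale and variance
for Gaussian random fields. \emph{Ann. Statist.} \textbf{38} (2010), 870--893.
\bibitem{AY} H.~Araki and S.~Yamagami. An inequality for Hilbert--Schmidt norm.
\emph{Comm. Math. Phys.} \textbf{81} (1981), 89--96.
\bibitem{BS} M.~Sh. Birman and M.~Solomyak. Double operator integrals in a Hilbert
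space. \emph{Integral Equations Operator Theory} \textbf{47} (2003), 131--168.
\bibitem{BK} D.~Bolin and K.~Kirchner. Equivalence of measures and asymptotically
optimal linear prediction for Gaussian random fields with fractional-order
covariance operators. \emph{Bernoulli} \textbf{29} (2023), 1476--1504. Numbering
as in arXiv:2101.07860.
\bibitem{BSW} D.~Bolin, A.~Simas and J.~Wallin. Statistical inference for Gaussian
Whittle--Mat\'ern fields on metric graphs. arXiv:2304.10372 (2023).
\bibitem{Castruccio} S.~Castruccio. A general framework for identifiability and
estimation of microergodic parameters: the Mat\'ern model and beyond.
arXiv:2612.10006 (2026).
\bibitem{DZ} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed. Cambridge University Press, 2014.
\bibitem{Davies} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge
University Press, 1989.
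\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential
Equations of Second Order}. Springer, 2001.
\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio. \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.
\bibitem{KB} K.~Kirchner and D.~Bolin. Necessary and sufficient conditions for
asymptotically optimal linear prediction of random fields on compact metric
spaces. \emph{Ann. Statist.} \textbf{50} (2022), 1038--1065.
\bibitem{LRL} F.~Lindgren, H.~Rue and J.~Lindstr\"om. An explicit link between
Gaussian fields and Gaussian Markov random fields: the stochastic partial
differential equation approach. \emph{J. R. Stat. Soc. Ser. B} \textbf{73} (2011),
423--498.
\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value
Problems and Applications, Vol.~I}. Springer, 1972.
\bibitem{Pillai} N.~S. Pillai. Microergodicity implies orthogonality of Mat\'ern
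fields on bounded domains in $\R^4$. arXiv:2603.23959 (2026).
\bibitem{Stein} M.~L. Stein. \emph{Interpolation of Spatial Data: Some Theory for
Kriging}. Springer, 1999.
\bibitem{Zhang} H.~Zhang. Inconsistent estimation and asymptotically equal
interpolations in model-based geostatistics. \emph{J. Amer. Statist. Assoc.}
\textbf{99} (2004), 250--261.
\end{thebibliography}

\end{document}
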